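\documentclass[onecolumn,amsmath,amssymb,a4paper,pre]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{Permanent anomalous diffusion of a tagged particle in a nearly packed medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tagged particle among mobile crowders is studied in the symmetric exclusion process on $\Z^d$, $d\ge2$, with arbitrary jump rates for the two species and without any closure approximation. The medium starts from any configuration whose vacancies form a set of dimension smaller than $d$. We prove that the mean square displacement equals an explicit constant times the time integral of the local vacancy density, and that the mean velocity equals a second explicit constant times its gradient, with power-law bounds on the errors. Both constants differ from their mean-field values. By the choice of the initial condition alone one obtains permanent sub-diffusion with any exponent in $(0,1)$, and the rescaled trajectory converges to a time-changed Brownian motion. Any super-diffusive exponent can also be realized, on infinitely many time windows that span an unbounded number of decades.
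\end{abstract}

\maketitle

\section{Introduction}

A particle that is kicked at random by its surroundings normally has a mean square displacement (MSD) proportional to time. In crowded media one often measures instead a growth $t^\alpha$ with $\alpha\neq1$, and it is debated how much of this is due to excluded volume alone~\cite{HF}. The simple exclusion process is a natural testing ground, since excluded volume is its only interaction.

Galanti, Fanelli, Maritan and Piazza~\cite{GFMP} studied dilute tagged particles, with jump rate $q$, among crowders with jump rate $w$. By factorizing correlations they obtained equations for the tagged density $\rho$ and the crowder density $\phi$. In lattice units, and with $v=1-\phi$, these read
\begin{equation}\label{mf}
\partial_t\rho=\nabla^2(q\,v\rho)-\nabla\cdot(2q\,\rho\nabla v),\qquad \partial_tv=w\nabla^2v .
\end{equation}
Integrating them numerically in one dimension, they found that the initial profile of the crowders selects a sub-diffusive or a super-diffusive crossover between two normal regimes. This raises two questions. What does the microscopic model do when correlations are kept? And must an anomaly caused by the initial condition be transient?

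On the line the particles cannot overtake, and the resulting single-file problem is well understood~\cite{Arratia,JL}. In particular, power-law initial profiles are known to change the exponent there~\cite{FT,LLA,CK}. For $d\ge2$, Kipnis and Varadhan~\cite{KV} proved that a tagged particle in equilibrium converges to Brownian motion. Its diffusion coefficient is a smooth function of the density~\cite{LOV}. Out of equilibrium, Quastel~\cite{Quastel} and Rezakhanlou~\cite{Rez} obtained the diffusive limit for coloured particles and for a randomly chosen particle, when $q=w$. Mason, Jack and Bruna~\cite{MJB} treated $q\ne w$ at low density by matched asymptotics, and stressed that the mean-field closure is inconsistent with the rigorous limit. The limit theorems concern a fixed macroscopic profile. In a medium whose vacancies have zero density, they predict only that the particle is at rest on the scale $\sqrt t$.

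Dense media are the subject of the classical theory of vacancy-mediated diffusion~\cite{BHe,Manning,NK}. Brummelhuis and Hilhorst solved the planar problem with one vacancy~\cite{BH1}. They then treated a small uniform density by discarding the interactions between vacancies~\cite{BH2}, a method that has been widely used since~\cite{Review}. That step is an expansion in the density. It does not control the long-time limit of a given inhomogeneous system, in which the discarded events keep occurring.

In this paper we determine that limit. We consider one specified particle, arbitrary rates $q,w>0$, and an arbitrary deterministic initial configuration with polynomially sparse vacancies. We obtain the MSD and the mean velocity with error bounds, together with an invariance principle. The constants are those that the classical theory suggests. What is new is that they govern the exact dynamics far from equilibrium. To our knowledge, this gives the first proof that every sub-diffusive exponent occurs in the nearest-neighbour exclusion process on $\Z^d$, $d\geq 2$.

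Section~\ref{s:model} defines the model, derives the exact equations for its correlations and states the main result. Section~\ref{s:anom} applies it to three initial conditions, and Section~\ref{s:concl} discusses its scope. The proof is given in the appendices.

\section{The microscopic model and its long-time limit}\label{s:model}

Let $d\ge2$. Each site of $\Z^d$ is vacant or holds one particle. One particle is tagged. It has position $X_t$, with $X_0=0$, and jumps to each vacant neighbour at rate $q$. The other particles, the crowders, do so at rate $w$. We write $\xi_t$ for the set of vacancies and for its indicator function, $\langle\xi,f\rangle=\sum_{y\in\xi}f(y)$, and $L$ for the generator. The letter $e$ runs over the $2d$ unit vectors, $\Delta f(x)=\sum_e[f(x+e)-f(x)]$, and $\nabla_if(x)=[f(x+e_i)-f(x-e_i)]/2$.

Two exact relations replace the mean-field closure. The first is
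\begin{equation}\label{sumrule}
L\big[\langle\xi,f\rangle+\chi f(X)\big]=w\langle\xi,\Delta f\rangle,\qquad \chi=1-w/q .
\end{equation}
To check it, let a vacancy move from $y$ to $z$ and put $\delta=f(z)-f(y)$. The bracket changes by $\delta$ at rate $w$ if $z$ holds a crowder, and by $w\delta/q$ at rate $q$ if $z=X$. The terms missing for two adjacent vacancies cancel each other. Equation~\eqref{sumrule} is a microscopic form of the sum rule of Moleko and Allnatt~\cite{MA}.

The second relation concerns the vacancies seen from the tagged particle, $\zeta_t=\xi_t-X_t\subset\Z^d_*=\Z^d\setminus\{0\}$. A jump by $e$ requires $e\in\zeta$ and changes $\zeta$ into $\theta_e\zeta$, where $\theta_ee=-e$ and $\theta_ey=y-e$ for $y\ne e$. The map $\theta_e$ is a bijection of $\Z^d_*$ with inverse $\theta_{-e}$. Let $\Omega_n$ be the set of $n$-tuples $\ba$ of distinct sites of $\Z^d_*$, and let $\pi_n(t,\ba)=\Pp(\ba\subset\zeta_t)$. After replacing $e$ by $-e$ in the gain term, the jumps of the tagged particle contribute
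\[
q\sum_e\big[\Pp(\theta_e(\ba\cup\{e\})\subset\zeta_t)-\Pp(\ba\cup\{e\}\subset\zeta_t)\big]
\]
to $\partial_t\pi_n$. Separating the cases $e\in\ba$ and $e\notin\ba$ gives the hierarchy
\begin{equation}\label{hier}
\partial_t\pi_n=L_n\pi_n+qC_n,\qquad C_n(\ba)=\sum_{e\notin\ba}J_n(\ba,e),\qquad
J_n(\ba,e)=\pi_{n+1}(\ba-e,-e)-\pi_{n+1}(\ba,e).
\end{equation}
Here $\ba-e$ is the translated tuple and
\begin{equation}\label{Ln}
L_ng(\ba)=w\sum_{\{y,z\}}[g(\ba^{yz})-g(\ba)]+q\sum_{e\in\ba}[g(\theta_e\ba)-g(\ba)].
\end{equation}
The first sum runs over the bonds of $\Z^d_*$, and $\ba^{yz}$ is $\ba$ with the sites $y,z$ transposed. Thus $L_n$ is the symmetric generator of a system with only $n$ vacancies. The useful feature of~\eqref{hier} is that $J_n$ is the difference of $\pi_{n+1}$ across one transition of $L_{n+1}$, and $C_n$ is the divergence of $J_n$. The two differences compensate for the time integration up to logarithms, so estimates pass from one level to the next over arbitrarily long times.

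Let $p_t$ be the kernel of $e^{tw\Delta}$. The vacancy density of~\eqref{mf}, on the lattice, and its time integral are
\begin{equation}\label{clock}
v(x,t)=\sum_{y\in\xi_0}p_t(x-y),\qquad A(t)=\int_0^tv(0,s)\,ds .
\end{equation}
Define
\begin{equation}\label{kappa}
\kappa=w\int_0^\infty[p_t(0)-p_t(2e_1)]\,dt=\int_{[-\pi,\pi]^d}\frac{\sin^2k_1}{\sum_j(1-\cos k_j)}\,\frac{d^dk}{(2\pi)^d}.
\end{equation}
One has $0<\kappa<2/d$, and $\kappa=1-2/\pi$ for $d=2$. Set
\begin{equation}\label{const}
D_*=\frac{qw(1-\kappa)}{w(1-\kappa)+2q\kappa},\qquad U_*=\frac{2D_*}{1-\kappa}.
\end{equation}

Let $Q(x,\ell)$ be the lattice cube of centre $x$ and half-side $\ell$. Our only assumption is that the initial vacancies have dimension at most $d-2\beta$, in the following sense: for every $\varepsilon>0$ there is $K_\varepsilon$ such that
\begin{equation}\label{H}
|\xi_0\cap Q(x,\ell)|\le K_\varepsilon(|x|+\ell)^\varepsilon\,\ell^{\,d-2\beta}\qquad(x\in\Z^d,\ \ell\ge1).
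\end{equation}
No randomness, symmetry or local equilibrium is required.

\begin{theorem}
Let $d\ge2$, $q,w>0$ and $0<\beta<1$, and let $\xi_0$ satisfy~\eqref{H}. Put $\alpha=1-\beta$ and $\gamma=\min(\alpha/2,\beta/4)$. Then for every $\varepsilon>0$, as $T\to\infty$,
\begin{align}
\E|X_T|^2&=2dD_*\,A(T)+O(T^{\alpha-\gamma+\varepsilon}),\label{msd}\\
\frac{d}{dT}\E X_T&=U_*\,\nabla v(0,T)+O(T^{-1/2-\beta-\gamma+\varepsilon}).\label{drift}
\end{align}
If moreover $A(T)/T^\alpha$ has a finite positive limit, then, in the Skorokhod topology,
\begin{equation}\label{clt}
\left(\frac{X_{sT}}{\sqrt{2D_*A(T)}}\right)_{s\ge0}\Longrightarrow\big(B(s^\alpha)\big)_{s\ge0},
\end{equation}
where $B$ is a standard $d$-dimensional Brownian motion.
\end{theorem}

The natural sizes of $A(T)$ and $\nabla v(0,T)$ under~\eqref{H} are $T^\alpha$ and $T^{-1/2-\beta}$, so both errors gain a power of $T$. Integrating~\eqref{drift} shows that $|\E X_T|^2$ is within the error of~\eqref{msd}. Hence~\eqref{msd} also holds for the variance, which is the quantity $\mu_2$ of Ref.~\cite{GFMP}.

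Equation~\eqref{mf} assigns to the tagged particle the diffusivity $qv$ and the velocity $2q\nabla v$. In our regime the correct values are $D_*v$ and $U_*\nabla v$. The ratio $D_*/q$ is the classical correlation factor~\cite{BHe,Manning,NK}. On the square lattice with $q=w$ one finds $D_*=q/(\pi-1)$ and $U_*=\pi q/(\pi-1)$. The closure is not restored by making the crowders fast: as $w/q\to\infty$ one has $D_*\to q$, but $U_*\to2q/(1-\kappa)$, which equals $\pi q$ in the plane.

\section{Permanent sub-diffusion and recurrent super-diffusion}\label{s:anom}

By~\eqref{msd}, finding the MSD amounts to solving the heat equation. Consider first the sub-diffusive arrangement of Ref.~\cite{GFMP}, in which the crowders are removed from the layer $|x_1|\le x_0$, with $x_0$ an integer. Take the surrounding medium to be infinite and fully occupied. Then~\eqref{H} holds with $\beta=1/2$, and $v(0,t)=(2x_0+1)(4\pi wt)^{-1/2}+O(1/t)$. Therefore, in every dimension $d\ge2$,
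\begin{equation}
\E|X_t|^2=2dD_*(2x_0+1)\sqrt{\frac{t}{\pi w}}+O(t^{3/8+\varepsilon}).
\end{equation}
Normal diffusion is never recovered.

Next, let the sites $x\ne0$ be initially vacant independently, with probabilities $v_0(x)\le|x|^{-2\beta}$. We fix one realization and average over the dynamics only. The expected number of vacancies in $Q(x,\ell)$ is at most $C\ell^{d-2\beta}$. By Chernoff's bound and the Borel--Cantelli lemma, the actual number is almost surely $O(\ell^{d-2\beta}+\log(|x|+\ell))$, so~\eqref{H} holds. Furthermore, $A(t)$ is a sum of independent nonnegative terms, each at most $C\log(2+t)$, with mean
\[
\bar A(t)=\int_0^t\sum_yp_s(y)v_0(y)\,ds=O(t^\alpha).
\]
Bernstein's inequality at integer times, together with $0\le A'\le1$, gives $A(t)=\bar A(t)+O(t^{\alpha/2}\log t)$ almost surely. We may thus replace $A$ by $\bar A$ in the theorem. By the local limit theorem, for $m>-d/2$,
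\[
\sum_{y\neq0}p_s(y)|y|^{2m}\sim c_ms^m,\qquad c_m=(4w)^m\,\Gamma(d/2+m)/\Gamma(d/2).
\]
The choice $v_0(x)=|x|^{-2(1-\alpha)}$ now yields, for almost every initial configuration,
\begin{equation}
\E|X_t|^2\sim\frac{2dD_*c_{\alpha-1}}{\alpha}\,t^\alpha ,
\end{equation}
together with~\eqref{clt}. Every $\alpha\in(0,1)$ is therefore the true asymptotic exponent for some initial condition.

Super-diffusion appears when the vacancy density increases away from the origin. Fix any $\mu>1$ and $\beta\in(0,1)$. Put $R_k=2^{k!}$ and $T_k=R_k^2$, and let
\[
v_0(x)=T_k^{\alpha-\mu}|x|^{2\mu-2}\qquad\text{for }R_{k-1}<|x|\le R_k,\quad k\ge2,
\]
with $v_0=0$ for $|x|\le R_1$. Then $v_0(x)\le|x|^{-2\beta}$. Let $\delta=\gamma/(3\mu)$, and consider the window $T_k^{1-2\delta}\le t\le T_k^{1-\delta}$. In computing $\bar A(t)$ we may extend the $k$-th power law to the whole lattice. Indeed, the sites with $|x|\le R_{k-1}$ contribute $O(R_{k-1}^d\log t)=T_k^{o(1)}$, and those with $|x|>R_k$ contribute $o(1)$. Hence $\bar A(t)\sim c_{\mu-1}T_k^{\alpha-\mu}t^\mu/\mu$. This is at least of order $T_k^{\alpha-2\gamma/3}$, which dominates the error in~\eqref{msd}. Almost surely, and uniformly on the window as $k\to\infty$,
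\begin{equation}
\E|X_t|^2\sim\frac{2dD_*c_{\mu-1}}{\mu}\,T_k^{\alpha-\mu}\,t^\mu .
\end{equation}
A single initial configuration thus displays the exponent $\mu$ infinitely often, over a number of decades that tends to infinity.

\section{Conclusion}\label{s:concl}

The observation of Ref.~\cite{GFMP}, that the initial arrangement of the crowders can produce both sub- and super-diffusion, holds for the exact dynamics in $d\ge2$, and near full packing it takes a stronger form. Sub-diffusion can be permanent and have any exponent. Super-diffusion can have any exponent and recur at arbitrarily late times. Both follow from one formula, in which the correlations neglected by the mean-field theory enter only through the constants~\eqref{const}. Since the jump rules are the same in all our examples, the exponent of the MSD cannot by itself identify the microscopic mechanism.

The theorem requires the vacancy density to decay like a power of time. It does not cover media with a positive density of vacancies. When $A(t)$ grows more slowly than any power, as for a single vacancy, it gives only an upper bound on the MSD. We do not claim that $\gamma$ is optimal.

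\appendix

\section{Control of the vacancy density}\label{a:density}

We fix a large horizon $T$ and consider times up to $3T$. Construct the process from marked Poisson clocks of rate $\max(q,w)$ on the bonds. Particles, vacancies and discrepancies between two initial conditions travel only along chains of successive rings. The probability that a chain from a given site covers a distance $T^2/4$ by time $3T$ is $O(e^{-cT})$. We may therefore fill all initial vacancies outside $Q(0,T^2)$, at an exponentially small cost in every assertion of the theorem. From now on there are $O(T^{2d})$ vacancies, and they stay in $Q(0,2T^2)$ outside an event of probability $O(e^{-cT})$.

Adapting a notation of Ref.~\cite{EKY}, we write $Z\prec\Phi$, or $Z=O_\prec(\Phi)$, if
\[
\|Z\|_{L^p}\le C_{p,\varepsilon}T^\varepsilon\Phi\quad\text{for all }p<\infty,\ \varepsilon>0,
\]
uniformly in the times, lengths and sites involved. Here $\Phi\ge T^{-C}$ is deterministic. The relation absorbs powers of $\log T$. It is preserved by products, integrals, conditional expectations and maxima over polynomially many indices. In particular, a spatial supremum reduces below to a maximum over $Q(0,3T^2)$. For a martingale $M$ with $M_0=0$ and jumps at most $j$, we use the Burkholder--Rosenthal inequality $\|\sup|M|\|_{L^p}\le C_p(\|\langle M\rangle^{1/2}\|_{L^p}+j)$, $p\ge2$.

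Throughout, $\F_s$ is the history up to time $s$, and
\[
2\le t\le T,\qquad t/2\le s\le2t,\qquad0\le u\le t .
\]
We put $\bar u=1+u$, and likewise for other time variables, and
\begin{equation}
\nu=t^{-\beta},\qquad\sigma(u)=\nu+1/\bar u,\qquad\omega(u)=\nu^{3/2}+\sqrt{\sigma(u)/\bar u}\le2\sigma(u).
\end{equation}
Let $N_r(\ell)=\sup_x|\xi_r\cap Q(x,\ell)|$. By~\eqref{H}, $N_0(\ell)\prec\ell^{d-2\beta}$. Write $\partial^k$ for any lattice difference of order $k\le2$. The standard estimate on the free kernel, and its consequence for $v$, are
\begin{equation}\label{free}
|\partial^kp_r(y)|\le C\bar r^{-(d+k)/2}e^{-c|y|/\sqrt{\bar r}},\qquad\|\partial^kv(\cdot,r)\|_\infty\prec\bar r^{-\beta-k/2}.
\end{equation}

\begin{lemma}\label{l:sparse}
(i) For $0\le r\le3T$ and $\ell\ge1$, $N_r(\ell)\prec1+\ell^d(\ell^2+r)^{-\beta}$. In particular, $N_r(\ell)\prec\ell^d\sigma(\ell^2)$ if $r\ge t/2$.

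(ii) There is $n_*\ge3$, depending only on $d,q,w,\beta$, such that $\sup_{\ba\in\Omega_{n_*}}\Pp(\ba\subset\zeta_{s+u}\,|\,\F_s)\prec\bar u^{-2}$.
\end{lemma}

\begin{proof}
Let $0<\eta<1$ and $b=(d+2)^2/(8\eta)\ge d$, and put
\[
F_r(y)=r^{\eta-d/2}\Big(1+\frac{|y|^2}{4bwr}\Big)^{-b}.
\]
With $\vartheta=|y|^2/(4bwr+|y|^2)$ and the continuum Laplacian $\nabla^2$, differentiation gives
\[
\frac{r(\partial_r-w\nabla^2)F_r}{F_r}=\eta-\Big(\frac d2+1\Big)\vartheta+(b+1)\vartheta^2\ge\frac\eta2 .
\]
The lattice Laplacian of $F_r$ differs from the continuum one by $O(r^{-2}F_r)$. Hence $\partial_rF_r\ge w\Delta F_r$ for all $r$ at least some $r_0\ge1$.

For a finite set $S$ and $\lambda>0$, let $g_r=\lambda\sum_{x\in S}F_r(\cdot-x)$ and $\psi_r=\log(1+g_r)$. The logarithmic derivatives of $F_r$ in $r$ and $y$ are $O(1/r)$ and $O(r^{-1/2})$. Thus $|\partial_r\psi_r|\le C/r$, and $\delta_{yz}=\psi_r(z)-\psi_r(y)=O(r^{-1/2})$ for neighbours $y\sim z$. The constants do not depend on $S$ or $\lambda$.

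Consider $Z=\exp[\langle\xi,\psi_r\rangle+\chi\psi_r(X)]$, and compute $LZ$ as in~\eqref{sumrule}. For two adjacent vacancies, adding the missing terms $w(e^{\delta_{yz}}+e^{-\delta_{yz}}-2)\ge0$ can only increase the result. Therefore
\[
\frac{(L-\partial_r)Z}{Z}\le\sum_{y\in\xi}\frac{(w\Delta-\partial_r)g_r(y)}{1+g_r(y)}
+\sum_{y\in\xi,\,y\sim X}\big[q(e^{w\delta_{yX}/q}-1)-w(e^{\delta_{yX}}-1)\big]-\chi\partial_r\psi_r(X)\le\frac Cr ,
\]
because the first sum is nonpositive and the linear terms in the second cancel. Let $r$ decrease from $r_1+\tau$ to $r_1\ge r_0$ as time runs from $0$ to $\tau$. Gronwall's inequality gives, for any finite initial set of vacancies,
\begin{equation}\label{expo}
\E\prod_{y\in\xi_\tau}(1+g_{r_1}(y))\le\bar\tau^{\,C}\big(1+\lambda|S|r_1^{\eta-d/2}\big)^{2|\chi|}
\exp\Big[C\lambda|S|(r_1+\tau)^{\eta-d/2}N_0(\sqrt{r_1+\tau})\Big].
\end{equation}
The middle factor accounts for the term $\chi\psi(X)$ at both ends. The exponent bounds $\langle\xi_0,g_{r_1+\tau}\rangle$, by a covering with cubes of side $\sqrt{r_1+\tau}$.

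For (i), take $S=\{x\}$, $r_1=r_0\ell^2$, $\lambda=r_1^{d/2-\eta}$ and $\tau=r$. Then $g_{r_1}\ge c$ on $Q(x,\ell)$, so~\eqref{expo} bounds an exponential moment of $|\xi_r\cap Q(x,\ell)|$. It shows that this number is $\prec1+T^\eta\ell^d(\ell^2+r)^{-\beta}$. Since $\eta$ is arbitrary, (i) follows.

For (ii), restart the process at time $s$ and take $|S|=n$, $\eta=\beta/3$, $r_1=r_0$, $\lambda=\bar u^{\beta/3}$ and $\tau=u$. By (i), $\Lambda=N_s(\sqrt{\bar u})\,\bar u^{\beta-d/2}\prec1$. If $\Lambda\le\lambda$, the exponent in~\eqref{expo} is at most $Cn$, while the product is at least $(c\lambda)^n$ when all of $S$ is vacant. If $\Lambda>\lambda$, we use $1\le(\Lambda/\lambda)^n$. In both cases
\[
\Pp(S\subset\xi_{s+u}\,|\,\F_s)\le C(n)(1+\Lambda)^n\,\bar u^{\,C_0-n\beta/3},
\]
with $C_0$ independent of $n$. Outside an event of probability $e^{-\bar u}$, the tagged particle makes at most $C\bar u$ jumps in time $u$. A union bound over its position costs a factor $C\bar u^d$. Any $n_*\ge3(C_0+d+2)/\beta$ will do.
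\end{proof}

\begin{lemma}\label{l:conc}
$\|p_u*\xi_s-v(\cdot,s+u)\|_\infty\prec\sqrt{\sigma(u)/\bar u}$.
\end{lemma}

\begin{proof}
Fix $x$, and let $f_r(y)=p_{s+u-r}(x-y)$ for $0\le r\le s$. By~\eqref{sumrule},
\[
\langle\xi_r,f_r\rangle+\chi f_r(X_r)-\chi\int_0^r(\partial_mf_m)(X_m)\,dm
\]
is a martingale. Its first term goes from $v(x,s+u)$ to $p_u*\xi_s(x)$. By~\eqref{free} and $d\ge2$, the other two terms and all jumps are $O(1/\bar u)$. With $m=s+u-r$, its bracket grows at a rate at most
\[
C\bar m^{-d-1}N_r(\sqrt{\bar m})\prec\bar m^{-3}+\nu\bar m^{-2},
\]
by Lemma~\ref{l:sparse}(i) and $m+r\ge t/2$. The integral over $m\ge u$ is at most $\sigma(u)/\bar u$. The Burkholder--Rosenthal inequality concludes the proof.
\end{proof}

\section{Control of the hierarchy}\label{a:hier}

We compare finitely many vacancies with independent walks, as is customary in the correlation-function approach to hydrodynamics~\cite{DP}. Write $P_u=e^{uL_n}$. Let $\|g\|_\Lip$ be the supremum of $|g(\ba)-g(\bb)|$ over the transitions $\ba\to\bb$ of $L_n$. Constants may depend on $n\le n_*$.

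\begin{lemma}\label{l:kernel}
For all $u\ge0$,
\begin{align}
P_u(\ba,\bb)&\le C\bar u^{-nd/2}e^{-c|\ba-\bb|/\sqrt{\bar u}},\label{gauss}\\
\sum_{\bb}\sum_{e\notin\bb}[P_u(\ba,\bb)-P_u(\ba,\bb-e)]^2&\le C\bar u^{-1-nd/2},\label{energy}\\
\|P_ug\|_\Lip&\le C\bar u^{-1/2}\log(2+u)\,\|g\|_\infty.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
Since $d\ge2$, the transposition of two sites $y,z\in\Z^d_*$ is a product of at most $C|y-z|$ transpositions along bonds of $\Z^d_*$. Putting the $n$ entries in place one at a time shows that $\ba$ and $\bb$ are joined by at most $C|\ba-\bb|$ transitions. Transitions have bounded length, and every point of $\Z^{nd}$ is within bounded distance of $\Omega_n$. Thus $\Omega_n$ is a graph of bounded degree that is roughly isometric to $\Z^{nd}$, with symmetric rates bounded above and below. Volume doubling and the Poincar\'e inequality are preserved by rough isometries~\cite{CS}, and they imply the Gaussian upper bound $Ck^{-nd/2}e^{-c|\ba-\bb|^2/k}$ for $k$ steps of the lazy walk~\cite{Delmotte}. Averaging over a Poisson number of steps gives~\eqref{gauss}.

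The tuples $\bb$ and $\bb-e$ are at bounded graph distance. The left side of~\eqref{energy} is therefore at most a constant times the Dirichlet form of $P_u(\ba,\cdot)$. By the spectral theorem this is at most $C\bar u^{-1}P_u(\ba,\ba)$, which proves~\eqref{energy}.

For~\eqref{lip}, let $Y$ be the chain generated by $L_n$. Let $\delta(\ba)$ be the least lattice distance between two of the points $0,a_1,\dots,a_n$. By~\eqref{gauss}, for any starting point, the difference of two such points at time $r$ takes each value with probability at most $C\bar r^{-d/2}$. Hence
\[
\Pp(\delta(Y_r)=1)\le C/\bar r,\qquad\|\delta(Y_r)^{-1}\|_{L^{3/2}}\le C\bar r^{-1/2}.
\]
Where $\delta\ge2$, $L_n$ is the generator of the free walk on $\Z^{nd}$. Couple $Y$ to a free walk so that they make the same jumps while $\delta(Y)\ge2$. Let $K$ count the jumps of either process made before time $u$ while $\delta(Y)=1$. After any stopping time, the expected remaining count is at most $C\log(2+u)$. By the strong Markov property, $K/\log(2+u)$ has a uniformly exponential tail. Driving two chains $Y,Y'$ with adjacent starting points by the same free walk, we obtain $\|Y_{u/2}-Y'_{u/2}\|_{L^3}\le C\log(2+u)$.

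Finally, $P_rg$ solves the free lattice heat equation within distance $c\,\delta(\bb)$ of $\bb$ when $\delta(\bb)$ is large. The interior gradient estimate for that equation gives
\[
|P_{u/2}g(\bb)-P_{u/2}g(\bb')|\le C\|g\|_\infty|\bb-\bb'|\big(\delta(\bb)^{-1}+\bar u^{-1/2}\big).
\]
This bound is trivial when $|\bb-\bb'|\ge c\,\delta(\bb)/2$. Put $\bb=Y_{u/2}$ and $\bb'=Y'_{u/2}$, take expectations and apply H\"older's inequality.
\end{proof}

From now on the correlations are conditional ones, $\pi_n(u,\ba)=\Pp(\ba\subset\zeta_{s+u}\,|\,\F_s)$. They satisfy~\eqref{hier} in the variable $u$.

\begin{lemma}\label{l:main}
One has
\begin{gather}
\|\pi_1(u)\|_\infty\prec\sigma(u),\qquad\|\pi_2(u)\|_\infty\prec\sigma(u)^{3/2},\label{pairs}\\
\sup_y|\pi_1(u,y)-v(X_s+y,s+u)|\prec\omega(u),\label{one}\\
q\sum_ee\,\pi_1(u,e)=U_*\nabla v(X_s,s+u)+O_\prec\big(\omega(u)/\sqrt{\bar u}\big).\label{vel}
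\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: one level of the hierarchy.} Put $[g]_r=\|g\|_\infty+\sqrt{\bar r}\,\|g\|_\Lip$. By~\eqref{lip}, $[P_rg]_r\le C\log T\,\|P_{r/2}g\|_\infty$ for $r\le t$. Together with~\eqref{gauss} and Lemma~\ref{l:sparse}(i), this gives
\begin{equation}\label{init}
[P_u\pi_n(0)]_u\prec\sigma(u)^n .
\end{equation}
We claim that, for $0\le r,m\le t$,
\begin{equation}\label{key}
\|\pi_{n+1}(m)\|_\Lip\prec\Phi\quad\Longrightarrow\quad[P_rC_n(m)]_r\prec\bar r^{-1/2}\min\big\{\Phi,\ \Phi^{1/2}\sigma(r)^{n/2}\big\}.
\end{equation}
By the first inequality of this step, it suffices to bound the supremum norm. The involution $(\bb,e)\mapsto(\bb-e,-e)$ changes the sign of $J_n$, so
\[
P_rC_n(\ba)=\frac12\sum_\bb\sum_{e\notin\bb}[P_r(\ba,\bb)-P_r(\ba,\bb-e)]\,J_n(\bb,e).
\]
By~\eqref{gauss} and $|J_n|\le1$, the terms with $|\bb-\ba|>\ell=\sqrt{\bar r}\log^2T$ contribute less than any power of $1/T$. By~\eqref{energy} and the Cauchy--Schwarz inequality, the others contribute at most
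\[
C\bar r^{-1/2}\Big(\bar r^{-nd/2}\sum_{|\bb-\ba|\le\ell}\sum_{e\notin\bb}J_n(\bb,e)^2\Big)^{1/2}.
\]
The first bound in~\eqref{key} follows from $|J_n|\le\|\pi_{n+1}\|_\Lip$. For the second, use this for one factor of $J_n^2$, and $|J_n(\bb,e)|\le\pi_n(\bb)+\pi_n(\bb-e)$ for the other. Uniformly in $\ba$, the resulting sum of $\pi_n$ is at most
\[
C\,\E[N_{s+m}(\ell+1)^n\,|\,\F_s]\prec\bar r^{nd/2}\sigma(r)^n .
\]
This proves~\eqref{key}.

\emph{Step 2: descending induction.} Suppose that
\begin{equation}\label{ind}
\|\pi_{n+1}(m)\|_\Lip\prec\bar m^{-1/2}\sigma(m)^{3/2}\qquad(0\le m\le t).
\end{equation}
This holds for $n+1=n_*$ by Lemma~\ref{l:sparse}(ii), since $\sigma(m)\ge1/\bar m$. Duhamel's formula reads
\[
\pi_n(u)-P_u\pi_n(0)=q\int_0^uP_{u-m}C_n(m)\,dm .
\]
Split the integral at $m_0=\min(u/2,1/\nu)$. For $m\le m_0$, the right side of~\eqref{ind} is $O(\bar m^{-2})$. We use the second bound in~\eqref{key}, and the integral of $1/\bar m$ costs a logarithm. For $m\ge m_0$ we have $\sigma(m)\le2\sigma(u)$. We use the first bound and
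\[
\int_0^u\frac{dm}{\sqrt{\bar m(1+u-m)}}\le C,\qquad\int_0^u\frac{dm}{\sqrt{\bar m}\,(1+u-m)}\le\frac{C\log(2+u)}{\sqrt{\bar u}} .
\]
The outcome is
\begin{equation}\label{step}
[\pi_n(u)-P_u\pi_n(0)]_u\prec\sigma(u)^{3/2}+\bar u^{-1/2}\sigma(u)^{n/2}.
\end{equation}
For $n\ge2$, \eqref{init} and~\eqref{step} give $[\pi_n(u)]_u\prec\sigma(u)^{3/2}$, because $1/\bar u\le\sigma(u)\le2$. This implies~\eqref{ind} one level lower. After finitely many steps we reach $n=1$, where~\eqref{step} becomes
\begin{equation}\label{reduce}
[\pi_1(u)-g_u]_u\prec\omega(u),\qquad g_u=P_u\zeta_s .
\end{equation}
In view of~\eqref{init}, we have proved~\eqref{pairs}. It remains to study the one-vacancy solution $g_u$.

\emph{Step 3: the density.} Let $f_u=p_u*\zeta_s$. The function $(\partial_m-L_1)f_m$ on $\Z^d_*$ is supported on the unit vectors, and is bounded by $C\|\partial f_m\|_\infty\prec\sigma(m)/\sqrt{\bar m}$. By Duhamel's formula and~\eqref{gauss},
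\[
\|g_u-f_u\|_\infty\prec\int_0^u\frac{\sigma(m)\,dm}{\sqrt{\bar m}\,(1+u-m)}\prec\frac\nu{\sqrt{\bar u}}+\frac1{\bar u}\le2\omega(u).
\]
Since $f_u(y)=p_u*\xi_s(X_s+y)$, Lemma~\ref{l:conc} and~\eqref{reduce} give~\eqref{one}.

\emph{Step 4: the velocity.} The operator $L_1$ commutes with the reflection $y_1\mapsto-y_1$. If $g$ is odd under this reflection and we set $g(0)=0$, then
\begin{equation}\label{odd}
L_1g=w\Delta g+(w-2q)\,g(e_1)\,(\mathbf 1_{e_1}-\mathbf 1_{-e_1}).
\end{equation}
Apply this to the odd part of $g_u$. Its value at $e_1$, namely $j(u)=[g_u(e_1)-g_u(-e_1)]/2$, satisfies
\[
j(u)=\nabla_1f_u(0)+(w-2q)\int_0^uk(r)\,j(u-r)\,dr,\qquad k(r)=p_r(0)-p_r(2e_1).
\]
Here $|k(r)|\le C\bar r^{-2}$, because $p_r$ is even, and $\int_0^\infty k=\kappa/w$. By~\eqref{init}, $j(m)\prec\sigma(m)/\sqrt{\bar m}$. Writing $\partial_mg_m=P_{m/2}L_1g_{m/2}$ and using~\eqref{lip} and $\|L_1g\|_\infty\le C\|g\|_\Lip$, we also get $j'(m)\prec\sigma(m)/\bar m$.

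We use the bound on $j'$ for $r\le u/2$ and the bound on $j$ for $r>u/2$. The convolution then equals $(\kappa/w)j(u)$, up to
\[
O_\prec\big(\sigma(u)/\bar u+\bar u^{-2}(1+\nu\sqrt u)\big)=O_\prec(\sigma(u)/\bar u).
\]
Solving for $j$ and recalling~\eqref{const},
\[
2q\,j(u)=U_*\nabla_1f_u(0)+O_\prec(\sigma(u)/\bar u).
\]
Apply Lemma~\ref{l:conc} with $u/2$ in place of $u$, and convolve with $\nabla p_{u/2}$. This shows that $\nabla f_u(0)-\nabla v(X_s,s+u)\prec\omega(u)/\sqrt{\bar u}$. Finally, $e_1\to-e_1$ is a transition of $L_1$. Hence~\eqref{reduce} allows us to replace $2j(u)$ by $\pi_1(u,e_1)-\pi_1(u,-e_1)$ with the same error. The other coordinates are identical, and~\eqref{vel} follows.
\end{proof}

\section{Proof of the theorem}\label{a:proof}

We approximate $X$ by a martingale on each block $I=[t,t']$ with $t'\le2t$. Two general facts are needed. The first is a version of Khas'minskii's lemma. The second uses the dyadic decomposition of Ref.~\cite{MW}.

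\begin{lemma}\label{l:tools}
(i) Let $0\le Y_r\le T^C$ be adapted, and let $[s,s']\subset I$. If $\E[\int_r^{s'}Y\,|\,\F_r]\prec1$ for $r\in[s,s']$, then $\int_s^{s'}Y\prec1$.

(ii) Let $Z$ be adapted and $\tau\ge1$. Suppose that, for $[s,s+u]\subset I$, one has $\E[Z_{s+u}-Z_s\,|\,\F_s]\prec m(u)$, and also $Z_{s+u}-Z_s\prec1$ when $u\le\tau$. Then
\[
Z_{t'}-Z_t\prec1+\sqrt{t/\tau}+\sup_{\tau/2\le u\le t}\sqrt{t/u}\;m(u),
\]
where an empty supremum is zero.
\end{lemma}

\begin{proof}
(i) Put $S_r=\int_s^rY$ and $S=S_{s'}$. For integers $p\ge2$,
\[
S^p=p(p-1)\int_s^{s'}S_r^{p-2}\,Y_r\,(S-S_r)\,dr .
\]
Take expectations and condition on $\F_r$. The probability that $\E[S-S_r|\F_r]>T^\varepsilon$ decays faster than any power of $T$. Hence $\E S^p\le pT^\varepsilon\E S^{p-1}+O(1)$, and induction on $p$ applies.

(ii) We may assume $t'-t>\tau$. Bisect $I$ repeatedly until the pieces have length in $(\tau/2,\tau]$. For a piece $J$, let $z(J)$ be the conditional mean of the increment of $Z$ over $J$, given the history at its left end. Let $\Sigma_k$ be the sum of $z(J)$ over generation $k$, and let $k_*=O(\log T)$ be the last generation. Then
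\[
Z_{t'}-Z_t=\Sigma_0+\sum_{k<k_*}(\Sigma_{k+1}-\Sigma_k)+(Z_{t'}-Z_t-\Sigma_{k_*}).
\]
The quantity $\Sigma_{k+1}-\Sigma_k$ is a sum of $2^k$ martingale differences $z(J')+z(J'')-z(J)$, where $J',J''$ are the halves of $J$. The last bracket is a sum of at most $2t/\tau$ martingale differences, each $\prec1$. Apply Burkholder's inequality $\|\sum d_i\|_{L^p}^2\le C_p\sum\|d_i\|_{L^p}^2$ to each of these sums.
\end{proof}

\emph{The corrector.} Define the vector function $h$ by
\[
h_i(y)=\frac{U_*}2\int_0^\infty[p_r(y-e_i)-p_r(y+e_i)]\,dr .
\]
Then $h(e)=h_0e$ with $h_0=U_*\kappa/(2w)$, and $D_*=q(1-2h_0)$. By~\eqref{odd},
\begin{equation}\label{poisson}
L_1h(y)=-q\,y\,\mathbf 1_{|y|=1}.
\end{equation}
The difference estimates for the lattice Green function, or the potential kernel if $d=2$, give $|h(y)|\le C|y|^{1-d}$ and $|\partial h(y)|\le C|y|^{-d}$~\cite{LL}.

Let $R=\nu^{-1/2}$. Let $h_R$ be $h$ multiplied by a smooth radial cut-off on scale $R$, equal to $1$ for $|y|\le2R$ and to $0$ for $|y|\ge3R$. It obeys the same bounds as $h$. It satisfies~\eqref{poisson} up to an error $O(R^{-1-d})$ supported in $|y|\le4R$.

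Let $W=L[X+\langle\zeta,h_R\rangle]$, and define a martingale $M$ on $I$ by
\[
dM=d\big[X+\langle\zeta,h_R\rangle\big]-W\,dr .
\]
A jump of the tagged particle by $e$ changes the bracket by $e-2h(e)+S_e$, where
\[
S_e=\sum_{y\in\zeta\setminus\{e\}}[h_R(y-e)-h_R(y)],\qquad|S_e|\le C\sum_{y\ne e,\ |y|\le4R}|y|^{-d}\zeta(y)\le C\log T .
\]
In particular, the jumps of $M$ are $O(\log T)$. Moreover,
\[
W=\sum_{y\in\zeta}\big[L_1h_R(y)+qy\mathbf 1_{|y|=1}\big]+q\sum_e\zeta(e)S_e .
\]
The matrix bracket $\langle M\rangle$ grows at rate $\sum_y\Gamma_R(y)\zeta(y)+W'$, where
\begin{gather*}
\Gamma_R(y)=w\sum_{z\sim y,\ z\ne0}[h_R(z)-h_R(y)]^{\otimes2}+q\mathbf 1_{|y|=1}[y-2h(y)]^{\otimes2},\qquad|\Gamma_R(y)|\le C|y|^{-2d},\\
|W'|\le C\sum_{y\sim z}|y|^{-2d}\zeta(y)\zeta(z)+C\log T\sum_e\zeta(e)|S_e| .
\end{gather*}
The first term in the bound on $W'$ accounts for the moves blocked by adjacent vacancies.

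Without the cut-off, $\sum_y\Gamma(y)$ is a multiple of the identity matrix $\mathbb I$, by lattice symmetry. Summation by parts and~\eqref{poisson} give its diagonal entry as
\[
-2\sum_yh_1(y)L_1h_1(y)+2q\big[(1-2h_0)^2-4h_0^2\big]=4qh_0+2q(1-4h_0)=2D_* .
\]
The cut-off changes the sum by $O(R^{-d})$. Hence
\begin{equation}\label{sumG}
\sum_y\Gamma_R(y)=2D_*\mathbb I+O(\nu).
\end{equation}

\emph{The remainder $X-M$.} By~\eqref{pairs},
\[
\E\big[\,|W_{s+u}|+|W'_{s+u}|\ \big|\,\F_s\big]\prec\sigma(u)/R+\sigma(u)^{3/2}\le2\sigma(u)^{3/2}.
\]
Lemma~\ref{l:tools}(i) shows that the integral of $|W|+|W'|$ over any subinterval of $I$ of length at most $\nu^{-3/2}$ is $\prec1$. Likewise, the integral of $\zeta(y)$ over a subinterval of length at most $1/\nu$ is $\prec1$. Consequently,
\begin{equation}\label{apriori}
\int_I|W'|\prec1+t\nu^{3/2},\qquad\langle M\rangle_{t'}-\langle M\rangle_t\prec t\nu .
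\end{equation}
Summing Lemma~\ref{l:sparse}(i) over dyadic shells gives $\langle\zeta_s,h_R\rangle\prec1+\nu R\le2$. The increments of $X-M$ over times at most $\tau=\nu^{-3/2}$ are therefore $\prec1$.

The conditional means of these increments, over any time $u$, are those of $X$. The left side of~\eqref{vel} is the conditional mean velocity, and by~\eqref{free} it is $\prec\sigma(u)/\sqrt{\bar u}$. We may thus take $m(u)=1+\nu\sqrt u$ in Lemma~\ref{l:tools}(ii), which yields
\begin{equation}\label{rem}
(X-M)_{t'}-(X-M)_t\prec1+\sqrt t\,\nu^{3/4}=1+t^{\alpha/2-\beta/4}.
\end{equation}
With~\eqref{apriori}, this gives $X_{t'}-X_t\prec\sqrt{t\nu}$. The displacement up to time $2$ has bounded moments. Summing over dyadic blocks, we conclude that
\begin{equation}\label{range}
X_s\prec\sqrt{t\nu}\qquad(s\le2t).
\end{equation}

\emph{The bracket.} By~\eqref{one}, \eqref{free} and~\eqref{range},
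\[
\pi_1(u,y)-v(0,s+u)\prec\omega(u)+\nu|y|/\sqrt t .
\]
Apply Lemma~\ref{l:tools}(ii) to the time integral of $\zeta_r(y)-v(0,r)$, with $\tau=1/\nu$ and
\[
m(u)=1+\sqrt{u\nu}+u\nu^{3/2}+u\nu|y|/\sqrt t .
\]
The result is
\[
\int_I[\zeta_r(y)-v(0,r)]\,dr\prec|y|\big(\sqrt{t\nu}+t\nu^{3/2}\big).
\]
Multiply by $\Gamma_R(y)$ and sum over $y$. Since $\sum_y|y|^{1-2d}<\infty$ for $d\ge2$, equations~\eqref{sumG} and~\eqref{apriori} give
\begin{equation}\label{brack}
\langle M\rangle_{t'}-\langle M\rangle_t-2D_*[A(t')-A(t)]\,\mathbb I\prec t^{\alpha/2}+t^{\alpha-\beta/2}.
\end{equation}

\emph{End of the proof.} Set $M=0$ on $[0,2]$, and join the martingales of the blocks $[2^k,2^{k+1}]\cap[0,T]$, $k\ge1$. Summing~\eqref{rem} and~\eqref{brack},
\begin{equation}\label{final}
\sup_{r\le T}|X_r-M_r|\prec T^{\alpha/2-\gamma},\qquad\sup_{r\le T}\big|\langle M\rangle_r-2D_*A(r)\mathbb I\big|\prec T^{\alpha-\gamma}.
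\end{equation}
To obtain the suprema, take the maximum over integer times. On unit intervals $X$, $M$ and $\langle M\rangle$ oscillate by $O_\prec(1)$, because the jumps are $O(\log T)$ and the bracket grows at rate $O(\log^2T)$.

Since $\E|M_T|^2=\E\operatorname{tr}\langle M\rangle_T$ and $A(T)\prec T^\alpha$, equation~\eqref{final} and the Cauchy--Schwarz inequality prove~\eqref{msd}.

Suppose that $A(T)/T^\alpha$ has a finite positive limit. The martingales $M_{sT}/\sqrt{2D_*A(T)}$, $0\le s\le1$, then have jumps tending uniformly to zero, and their brackets converge in probability to $s^\alpha\mathbb I$. By the martingale central limit theorem~\cite{EK}, these two properties imply convergence in law to $B(s^\alpha)$. The first bound in~\eqref{final} transfers the convergence to $X$. Replacing $T$ by a fixed multiple covers any compact range of $s$. This proves~\eqref{clt}.

Finally, take $t=T$ and $s=u=T/2$ in~\eqref{vel}. The expectation of its left side is $\frac d{dT}\E X_T$. By~\eqref{free} and~\eqref{range}, $\nabla v(X_s,T)-\nabla v(0,T)\prec\nu^{3/2}/\sqrt T$. Since $\omega(T/2)\le C\nu\,(T^{-\beta/2}+T^{-\alpha/2})$, the total error is $\prec T^{-1/2-\beta-\gamma}$. This proves~\eqref{drift}. \hfill$\square$

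\end{document}
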